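\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Phib}{\overline\Phi}
\newcommand{\FDR}{\operatorname{FDR}}
\newcommand{\FDP}{\operatorname{FDP}}
\newcommand{\BH}{\operatorname{BH}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{A Short Proof of Lei's Lower Bound on the\\
Benjamini-Hochberg Procedure's FDR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

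\begin{abstract}
We give a short proof of a theorem of Lei on the false discovery rate (FDR)
of the Benjamini-Hochberg procedure for correlated two-sided Gaussian tests.
At every level $q\in(0,1)$, the worst-case FDR over positive definite
correlation matrices is at least
\[
 \ell_{=}(q)=\E\min\Bigl\{1,\ q\sup_{a\ge0}e^{-a^2/2}\cosh(aZ_+)\Bigr\},
 \qquad Z\sim N(0,1),\quad Z_+=\max\{Z,0\}.
\]
This quantity exceeds $q$ and is asymptotic to
$q\sqrt{\log(1/q)}/(2\sqrt\pi)$ as $q\downarrow0$.  Most of the original proof
is spent locating the rejection cutoff.  We avoid that step with a
deterministic inequality that bounds the false discovery proportion from
below once a single threshold is known to be feasible.  We apply it to an
explicit one-factor model with finitely many blocks of non-nulls.  The same
argument yields Lei's bound for one-sided tests.
\end{abstract}

\section{Introduction}

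Let $T\sim N(\theta,\Sigma)$ be an $N$-dimensional Gaussian vector with unit
variances.  Write $\phi$, $\Phi$, and $\Phib=1-\Phi$ for the standard normal
density, distribution function, and tail.  The two-sided test of
$H_i:\theta_i=0$ has $p$-value
\[
 P_i=p(|T_i|),\qquad p(x)=2\Phib(x),
\]
and the one-sided test of $H_i:\theta_i\le0$ has $p$-value $P_i=\Phib(T_i)$.
With $P_{(1)}\le\cdots\le P_{(N)}$ the sorted $p$-values, the procedure
$\BH_q$ of \citet{BH1995} rejects the $R$ smallest, where
\[
 R=\max\bigl(\{0\}\cup\{k:P_{(k)}\le qk/N\}\bigr).
\]
Let $V$ count the true nulls among them.  The false discovery proportion is
$\FDP=V/(R\vee1)$, and the false discovery rate
$\FDR_{\theta,\Sigma}(\BH_q)$ is its mean.

For two-sided tests it was long believed that the FDR is at most $q$ whatever
the correlation matrix \citep{ReinerBenaim2007,Benjamini2010}.
\citet{Dobriban2026} refuted this at $q=0.01$ with a computer-certified
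example.  \citet{Lei2026} then proved that the worst-case FDR is at least an
explicit $\ell_{=}(q)>q$ at every level, with $\ell_{=}(q)/q\to\infty$ as
$q\downarrow0$.  Lei also gave a one-sided analogue $\ell_{\le}(q)$ and showed
that both bounds have the best leading constant among one-factor models.
\citet{Wei2026} extended the matching upper bounds to any fixed number of
factors, taking the lower bounds from Lei.  We know of no other proof of
these lower bounds.

Lei's proof follows the classical description of BH through the crossing
point of a limiting $p$-value distribution with a line \citep{FDR2007}.  It
draws the means from a continuous law and locates the limiting cutoff in each
of three regimes of the common factor.  In each regime it excludes earlier
crossings and proves, by derivative estimates, that the crossing is regular.
It then passes to a finite model by uniform convergence of empirical
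distribution functions, and finally perturbs the covariance matrix to make it
positive definite.

In this paper we prove the same theorem without any of these steps.  The
observation is that BH can reject a non-null with $p$-value $P_i$ only if it
makes at least $NP_i/q$ rejections, so that non-null contributes at most
$q/(NP_i)$ to $1-\FDP$.  Earlier crossings therefore need not be excluded.
It is enough to count the $p$-values below one threshold
(Lemma~\ref{lem:fdp}).  With finitely many non-null blocks, one pointwise
limit then handles all three regimes (Proposition~\ref{prop:conditional}).
The probabilistic tools are $\Phib(x)\sim\phi(x)/x$, Chebyshev's inequality,
and Fatou's lemma.

The shape of the example is due to \citet{Lei2026}: weakly loaded nulls,
non-nulls that are essentially functions of the factor, and the envelope $M$
below, which dictates their means and frequencies.  Our model is a
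discretization of Lei's.  \citet{Dobriban2026} already used finitely many
blocks and Fatou's lemma, and bracketed the cutoff between one feasible
threshold and a whole interval of infeasible ones.  The two facts behind
Lemma~\ref{lem:fdp} are the self-consistency and maximality of step-up
procedures \citep{BlanchardRoquain2008}.  \citet{Su2018} applies
self-consistency to the nulls to bound the FDP from above.  We apply it to the
non-nulls to bound the FDP from below, and this use, together with the
separated blocks, is the source of the simplification.  The proofs below do
not rely on any result from these papers.

\section{Lower bound for two-sided tests}
\label{sec:two}

\subsection{Main result}

Put
\[
 L_a(y)=e^{-a^2/2}\cosh(ay),\qquad M(y)=\sup_{a\ge0}L_a(y).
\]
By Lemma~\ref{lem:envelope}, $M$ is continuous and nondecreasing on
$[0,\infty)$, equals one on $[0,1]$, and takes the value $1/q$ at exactly one
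point $y_q>1$.  Lei's bound is
\begin{equation}
 \ell_{=}(q)=q\Phi(1)+q\int_1^{y_q}M(y)\phi(y)\dd y+\Phib(y_q).
 \label{eq:ell}
\end{equation}
Equivalently, with $Z\sim N(0,1)$ and $z_+=\max\{z,0\}$,
\begin{equation}
 \ell_{=}(q)=\E D(Z),\qquad D(z)=\min\{1,qM(z_+)\}.
 \label{eq:D}
\end{equation}

The following is Theorem~2.1 of \citet{Lei2026}.
\begin{theorem}
\label{thm:main}
Let $q\in(0,1)$ and $\delta>0$.  For some finite $N$, some $\theta\in\R^N$,
and some positive definite correlation matrix $\Sigma$, the two-sided tests
satisfy
\[
 \FDR_{\theta,\Sigma}(\BH_q)>\ell_{=}(q)-\delta.
\]
Hence the supremum of the FDR over all such $(N,\theta,\Sigma)$ is at least
$\ell_{=}(q)$.
\end{theorem}

For completeness we also reprove Lei's Propositions~2.2 and~2.3, which
describe the size of the bound.
\begin{proposition}
\label{prop:size}
We have $\ell_{=}(q)>q$ for all $q\in(0,1)$.  With
$\kappa=1/(2\sqrt{2\pi})$, as $q\downarrow0$,
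\[
 \ell_{=}(q)=\frac{q\sqrt{\log(1/q)}}{2\sqrt\pi}+c_\ell q+o(q),
 \qquad
 c_\ell=\Phi(1)-\kappa+\int_1^\infty\{M(y)\phi(y)-\kappa\}\dd y.
\]
\end{proposition}

\subsection{Roadmap}

Suppose that nearly all hypotheses are null, with a small loading $r$ on a
common factor $Z$.  Given $Z=z$, about $L_a(z)Np(c)$ nulls lie beyond a large
cutoff $c\approx a/r$.  BH needs $Np(c)/q$ statistics beyond $c$.  If
$d<qL_a(z)$, a block of $(1-d)Np(c)/q$ non-nulls placed beyond $c$ supplies the
shortfall, and it makes up at most a fraction $1-d$ of the rejections.

The best choice of $a$ depends on $z$, so we cut the range of $Z$ into
intervals and use one block for each.  Blocks intended for larger values of
$Z$ are too small to matter.  Blocks intended for smaller values are large,
but their negative loading has carried them a fixed distance below their own
cutoffs.  BH can reach such a block only by making far more rejections than
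the block has members, so these blocks do not matter either.

\subsection{A deterministic bound on the FDP}

The first lemma holds for arbitrary $p$-values.  Let $\mathcal H_1$ be the set
of non-null indices.
\begin{lemma}
\label{lem:fdp}
Let $t>0$.  If at least $Nt/q$ of the $p$-values are at most $t$, then
\[
 1-\FDP\le\frac qN\sum_{i\in\mathcal H_1}\frac1{\max\{t,P_i\}}.
\]
\end{lemma}

\begin{proof}
Let $k\ge Nt/q$ be the number of $p$-values in $[0,t]$.  Then
$P_{(k)}\le t\le qk/N$, so $R\ge k\ge1$ and $t\le qR/N$.  A rejected $P_i$ also
satisfies $P_i\le qR/N$, and therefore $1/R\le q/(N\max\{t,P_i\})$.  Summing
over the $R-V$ rejected non-nulls proves the claim.
\end{proof}

\subsection{Construction of the model}
\label{sec:construction}

\noindent\textbf{Definition of the intervals.}
Fix an integer $m\ge2$.  Put $y_j=j/\sqrt m$ for $0\le j\le m$, and
\[
 I_1=(-\infty,y_1),\qquad I_j=(y_{j-1},y_j)\quad(2\le j\le m).
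\]
For $1\le j\le m$, choose a maximizer $a_j\ge0$ of $a\mapsto L_a(y_{j-1})$ and
set $d_j=(1-1/m)D(y_{j-1})\in(0,1)$.  Then
\begin{equation}
 0=a_1\le a_2\le\cdots\le a_m,
 \qquad
 d_j<qL_{a_j}(z)\quad\text{for all }z\in I_j.
 \label{eq:grid}
\end{equation}
The ordering is Lemma~\ref{lem:envelope}(a).  The strict inequality holds for
$j=1$ because $L_0\equiv1$ and $D(0)=q$.  It holds for $j\ge2$ because
$L_{a_j}(z)\ge L_{a_j}(y_{j-1})=M(y_{j-1})$ on $I_j$.

\medskip
\noindent\textbf{Definition of the blocks.}
For a large integer $n$ and $1\le j\le m$, define
\[
 c_j=a_jn+j\sqrt n,\qquad t_j=p(c_j),\qquad
 N=\Bigl\lceil\frac n{t_m}\Bigr\rceil,\qquad
 N_j=\Bigl\lceil\frac{(1-d_j)Nt_j}q\Bigr\rceil,
\]
and let $N_0=N-N_1-\cdots-N_m$.  By \eqref{eq:grid},
$c_{j+1}-c_j\ge\sqrt n$, so $Nt_j\ge Nt_m\ge n$.  Also $t_j\to0$.  Thus, as
$n\to\infty$ with $m$ fixed,
\begin{equation}
 c_j\to\infty,\qquad \frac{c_j}n\to a_j,\qquad Nt_j\to\infty,\qquad
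 \frac{qN_j}{Nt_j}\to1-d_j,\qquad \frac{N_0}N\to1.
 \label{eq:scales}
\end{equation}
In particular, $N_0>0$ for large $n$.

\medskip
\noindent\textbf{Definition of the statistics.}
Let $Z,\varepsilon_1,\ldots,\varepsilon_N$ be independent standard normal
variables, and let
\[
 T_i=\theta_i+b_iZ+\sqrt{1-b_i^2}\,\varepsilon_i,
\]
with the parameters in Table~\ref{tab:model}.  Since every $|b_i|<1$, the
covariance matrix $\Sigma=bb^\top+\diag(1-b_i^2)$ is a positive definite
correlation matrix.

\begin{table}[ht]
\centering
\caption{The model indexed by $m$ and $n$.}
\label{tab:model}
\begin{tabular}{lccc}
\toprule
Type & Number & $\theta_i$ & $b_i$\\
\midrule
Nulls & $N_0$ & $0$ & $1/n$\\
Non-nulls in block $j$, $1\le j\le m$ & $N_j$ & $c_j+y_j$
 & $-\sqrt{1-N^{-2}}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Conditional FDP analysis}

The next proposition bounds the conditional mean of the FDP on each interval.
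\begin{proposition}
\label{prop:conditional}
Fix $m$, $j\in\{1,\ldots,m\}$, and $z\in I_j$.  Then
\[
 \liminf_{n\to\infty}\E(\FDP\mid Z=z)\ge d_j.
\]
\end{proposition}

\begin{proof}
All probabilities are conditional on $Z=z$, and all limits are as
$n\to\infty$.  Put $\eta=\frac12\min_{1\le k\le m}|z-y_k|>0$.

\medskip
\noindent\textbf{The threshold $t_j$ is feasible.}
A statistic $T_i$ in block $k$ differs from $c_k+y_k-z$ by
$(1-\sqrt{1-N^{-2}})z+\varepsilon_i/N$.  The first term tends to zero, and
$\Prob(\max_i|\varepsilon_i|>\eta N/2)\le4/(\eta^2N)$ by Chebyshev's
inequality and a union bound.  So, with probability tending to one,
\begin{equation}
 |T_i-(c_k+y_k-z)|\le\eta
 \qquad\text{for every $k$ and every $i$ in block $k$}.
 \label{eq:close}
\end{equation}
The number $W$ of nulls with $P_i\le t_j$ is binomial with $N_0$ trials and
success probability
\begin{equation}
 \Phib\Bigl(\frac{c_j-z/n}{\sqrt{1-n^{-2}}}\Bigr)
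 +\Phib\Bigl(\frac{c_j+z/n}{\sqrt{1-n^{-2}}}\Bigr)
 =t_j\{L_{a_j}(z)+o(1)\},
 \label{eq:null-tail}
\end{equation}
by \eqref{eq:scales} and Lemma~\ref{lem:tails}(b) at $\pm z$.  Since
$\operatorname{Var}W\le\E W$ and $Nt_j\to\infty$, Chebyshev's inequality gives
$W/(Nt_j)\to L_{a_j}(z)$ in probability.  By \eqref{eq:scales} and
\eqref{eq:grid},
\[
 \frac{q(W+N_j)}{Nt_j}\longrightarrow qL_{a_j}(z)+1-d_j>1
 \qquad\text{in probability}.
\]
Hence the event $A_n$ that \eqref{eq:close} holds and $W+N_j\ge Nt_j/q$ has
probability tending to one.  As $y_j-z\ge2\eta$, on $A_n$ every member of
block $j$ has $T_i\ge c_j$, and so $P_i\le t_j$.  Thus Lemma~\ref{lem:fdp}
applies on $A_n$ with $t=t_j$.

\medskip
\noindent\textbf{Only block $j$ contributes.}
If $k<j$, then $z-y_k\ge2\eta$.  For large $n$, \eqref{eq:close} therefore
gives $0\le T_i\le c_k-\eta$, and so $P_i\ge p(c_k-\eta)$, throughout block
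$k$.  In Lemma~\ref{lem:fdp}, bound $\max\{t_j,P_i\}$ from below by
$p(c_k-\eta)$ on the blocks $k<j$ and by $t_j$ on the others.  On $A_n$ this
gives
\begin{equation}
 1-\FDP\le
 \sum_{k<j}\frac{qN_k}{Nt_k}\cdot\frac{p(c_k)}{p(c_k-\eta)}
 \;+\;\frac{qN_j}{Nt_j}
 \;+\;\sum_{k>j}\frac{qN_k}{Nt_k}\cdot\frac{p(c_k)}{p(c_j)}.
 \label{eq:three-terms}
\end{equation}
The right side is not random.  The factors $qN_k/(Nt_k)$ converge by
\eqref{eq:scales}, and every ratio of tails in the two sums tends to zero by
Lemma~\ref{lem:tails}(a).  The right side thus tends to $1-d_j$.  Since
$\Prob(A_n)\to1$ and $\FDP\ge0$, the proposition follows.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:size}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For fixed $m$, Fatou's lemma and Proposition~\ref{prop:conditional} give
\[
 \liminf_{n\to\infty}\FDR_{\theta,\Sigma}(\BH_q)
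 \ge\E\sum_{j=1}^md_j\1\{Z\in I_j\}.
\]
The function $D$ is continuous and is constant on $(-\infty,0]$.  As
$m\to\infty$, the mesh $1/\sqrt m$ tends to zero and $y_m\to\infty$, so the
sum tends to $D(Z)$ almost surely.  By bounded convergence and \eqref{eq:D},
the right side exceeds $\ell_{=}(q)-\delta$ for some $m$.  With this $m$,
every sufficiently large $n$ gives the required model.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
We have $D\ge q$ everywhere and $D=1$ on $[y_q,\infty)$, so
$\ell_{=}(q)>q$.  By \eqref{eq:M-bounds}, $0\le M\phi-\kappa\le\phi/2$ on
$[0,\infty)$, so the integral in $c_\ell$ converges.  At $y=y_q$,
\eqref{eq:M-bounds} reads $2/q-1\le e^{y_q^2/2}\le2/q$.  Hence
$y_q=\sqrt{2\log(1/q)}+o(1)$ and $\Phib(y_q)\sim\phi(y_q)/y_q=o(q)$.  Now
\eqref{eq:ell} gives $\ell_{=}(q)/q=\kappa y_q+c_\ell+o(1)$, and
$\kappa\sqrt2=1/(2\sqrt\pi)$.
\end{proof}

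\begin{remark}
Negating the null statistics leaves the two-sided $p$-values unchanged and
gives all loadings the same sign.  So, as in Lei's example, all correlations
in Theorem~\ref{thm:main} may be taken positive.
\end{remark}

\section{Lower bound for one-sided tests}

\subsection{Main result}

Let $y_q^+=\sqrt{2\log(1/q)}$ and $D_+(z)=\min\{1,qe^{z_+^2/2}\}$.
Integrating separately over $(-\infty,0]$, $(0,y_q^+)$, and $[y_q^+,\infty)$
gives
\[
 \ell_{\le}(q):=\E D_+(Z)
 =\frac q2+\frac{q\sqrt{\log(1/q)}}{\sqrt\pi}+\Phib(y_q^+).
\]
This exceeds $q$, because $D_+\ge q$ with strict inequality on $(0,\infty)$.
The last term is $o(q)$ as $q\downarrow0$, because
$\phi(y_q^+)=q/\sqrt{2\pi}$.

The following is Theorem~3.1 of \citet{Lei2026}.
\begin{theorem}
\label{thm:one}
Let $q\in(0,1)$ and $\delta>0$.  For some finite $N$, some
$\theta\in[0,\infty)^N$, and some positive definite correlation matrix
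$\Sigma$, the one-sided tests satisfy
\[
 \FDR_{\theta,\Sigma}(\BH_q)>\ell_{\le}(q)-\delta.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:one}}

\begin{proof}
In Subsection~\ref{sec:construction}, replace $p$ by $\Phib$, $D$ by $D_+$,
and $L_a(z)$ by $L_a^+(z)=e^{az-a^2/2}$.  The maximizers are now
$a_j=y_{j-1}$.  Since $L_0^+\equiv1$ and
$L^+_{a_j}(z)\ge e^{y_{j-1}^2/2}$ for $z\ge y_{j-1}$, \eqref{eq:grid} still
holds, and with it \eqref{eq:scales}.

In the proof of Proposition~\ref{prop:conditional}, the success probability of
$W$ is now the first term of \eqref{eq:null-tail} alone.  By
Lemma~\ref{lem:tails}(b) it equals $t_j\{L^+_{a_j}(z)+o(1)\}$.  As before,
$T_i\ge c_j$ implies $P_i\le t_j$, and $T_i\le c_k-\eta$ implies
$P_i\ge\Phib(c_k-\eta)$.  The tail ratios in \eqref{eq:three-terms} are
unchanged, because $p=2\Phib$.  So the proposition holds for the one-sided
model.  Since $D_+$ is continuous and is constant on $(-\infty,0]$, the proof
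of Theorem~\ref{thm:main} now gives the bound $\E D_+(Z)-\delta$.
\end{proof}

\section{Discussion}

The proof never determines the BH cutoff.  It yields only a lower bound on the
conditional FDP, whereas Lei's analysis identifies the limits of both the
cutoff and the FDP in the continuous model.  Theorems~\ref{thm:main}
and~\ref{thm:one} need only the lower bound.  Our examples are very large,
since $N\ge n/p(c_m)$, and we have not tried to make them small.

Table~\ref{tab:model} describes a one-factor model, so it supplies the lower
halves of the sharp factor-model asymptotics of \citet{Lei2026} and
\citet{Wei2026}.  We have not revisited the upper halves.  For unrestricted
correlation matrices, \citet{Wei2026} proves an upper bound of order
$q\log(1/q)$.  To our knowledge, Lei's conjecture that $\ell_{=}$ and
$\ell_{\le}$ give the true leading terms remains open.

\appendix

\section{Auxiliary lemmas}

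The first lemma records what we use about $M$.  Part (a) is the standard
single-crossing argument for monotone maximizers.
\begin{lemma}
\label{lem:envelope}
\textup{(a)} For each $y\ge0$, the map $a\mapsto L_a(y)$ attains its supremum
on $[0,\infty)$, and for $y=0$ it does so only at $a=0$.  If $\alpha$ is a
maximizer for $y$ and $\beta$ is a maximizer for $y'>y$, then
$\alpha\le\beta$.

\textup{(b)} The function $M$ is continuous and nondecreasing on
$[0,\infty)$, equals one on $[0,1]$, and satisfies
\begin{equation}
 \tfrac12e^{y^2/2}\le M(y)\le\tfrac12e^{y^2/2}+\tfrac12,\qquad y\ge0.
 \label{eq:M-bounds}
\end{equation}
For $q\in(0,1)$, the equation $qM(y)=1$ has exactly one solution $y_q$ in
$[0,\infty)$, and $y_q>1$.
\end{lemma}

\begin{proof}
(a) The map $a\mapsto L_a(y)$ is positive and continuous, and it vanishes at
infinity.  Also $L_a(0)=e^{-a^2/2}$.  If $\alpha>\beta$, then
$L_\alpha(u)/L_\beta(u)$ is strictly increasing in $u\ge0$, since its
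logarithmic derivative $\alpha\tanh(\alpha u)-\beta\tanh(\beta u)$ is positive
for $u>0$.  The ratio is at least one at $y$, so it exceeds one at $y'$.  This
contradicts the choice of $\beta$.

(b) Write $2L_a(y)=e^{ay-a^2/2}+e^{-ay-a^2/2}$.  For $a,y\ge0$, the first term
is at most $e^{y^2/2}$, with equality at $a=y$, and the second lies in
$(0,1]$.  This proves \eqref{eq:M-bounds}.  Since $\cosh x\le e^{x^2/2}$ and
$L_0\equiv1$, we have $M=1$ on $[0,1]$.  The even function $M$ is a finite
supremum of convex functions on $\R$, so it is convex and continuous.  Being
constant on $[0,1]$, it is nondecreasing on $[0,\infty)$ and strictly
increasing there once it exceeds one.  It is unbounded by
\eqref{eq:M-bounds}, which gives the last claim.
\end{proof}

The second lemma contains the two tail limits used in
Proposition~\ref{prop:conditional}.
\begin{lemma}
\label{lem:tails}
Let $c\to\infty$.

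\textup{(a)} If $c'\ge c+\eta$ for a fixed $\eta>0$, then
$\Phib(c')/\Phib(c)\to0$.

\textup{(b)} If $r\downarrow0$ and $rc\to a\in[0,\infty)$, then for each fixed
$z\in\R$,
\[
 \Phib\Bigl(\frac{c-rz}{\sqrt{1-r^2}}\Bigr)\Big/\,\Phib(c)
 \longrightarrow e^{az-a^2/2}.
\]
\end{lemma}

\begin{proof}
Since $\Phib(x)\sim\phi(x)/x$ as $x\to\infty$, we have
$\Phib(x)/\Phib(c)\sim e^{-(x^2-c^2)/2}$ whenever $x/c\to1$.  For (a), take
$x=c+\eta$ and use that $\Phib$ is decreasing.  For (b), take
$x=(c-rz)/\sqrt{1-r^2}$, for which
\[
 x^2-c^2=\frac{(rc)^2-2(rc)z+r^2z^2}{1-r^2}\longrightarrow a^2-2az.
 \qedhere
\]
\end{proof}

\end{document}
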